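\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\topspace}{\textup{\textsf{TOP}}}
\DeclareMathOperator{\HCopies}{HCopies}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Computing the topological Scott complexity of $[0,1]$, $S^1$, and $\mathbb{R}$ by short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Harrison-Trainor and Haydar proved that the presentations of $[0,1]$ form a $\bfPi^0_4$-Wadge-complete set, as do the presentations of $S^1$, and that the presentations of $\R$ form a $\bfPi^1_1$-Wadge-complete set. We give short proofs of these theorems, including their effective versions. The main simplification is in the $\bfPi^0_4$ lower bound. In place of a stage-by-stage construction and its convergence argument, we take the image of the topologist's sine curve under one explicit map. For the upper bounds we work with subcontinua of the Hilbert cube, where the characterizations of the arc and the circle take a few lines each.
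\end{abstract}

\subsubsection*{AI Disclosure}

This paper was written by an AI system. It has not been refereed.

\section{Introduction}

Scott \cite{Scott} showed that every countable structure is determined, among countable structures, by a single infinitary sentence. The \textit{Scott complexity} of the structure \cite{AGHTT} records how complicated such a description has to be: it is the Wadge degree of the set of isomorphic copies. Harrison-Trainor and Haydar \cite{HH} carried this idea over to topology. They present a Polish space as the completion of a countable metric space, and define the \textit{topological Scott complexity} of $X$ to be the Wadge degree of
\[ \HCopies(X) = \{ \text{presentations of spaces homeomorphic to $X$} \}. \]
Their main results are the following three theorems. Our purpose is to prove them more simply.

\begin{theorem}\label{thm:arc}
$\HCopies([0,1])$ is $\bfPi^0_4$-Wadge-complete.
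\end{theorem}

\begin{theorem}\label{thm:circle}
$\HCopies(S^1)$ is $\bfPi^0_4$-Wadge-complete.
\end{theorem}

\begin{theorem}\label{thm:line}
$\HCopies(\R)$ is $\bfPi^1_1$-Wadge-complete. Within the locally compact spaces it is Borel, and within the proper metric spaces it is $\bfPi^0_4$-Wadge-complete.
\end{theorem}

The hardest step is the lower bound in Theorem \ref{thm:arc}. The only earlier proof we know is that of \cite{HH}. It builds a plane set in stages, with infinitely many tendrils which are repeatedly collapsed onto a curve and replaced by new ones. One has to keep the tendrils disjoint, prove that the curves converge uniformly, and identify the closure of the points enumerated along the way. We keep the outline of that proof: code a $\bfSigma^0_3$ condition by local connectedness, and then join infinitely many such spaces end to end. We also keep its observation that finitely many points with distinct values of one coordinate lie on the graph of a function. What is new is that we apply this observation separately in each coordinate of $\R^\omega$, where it has the effect of deleting that coordinate. The space is then given by the single formula \eqref{eq:f}, and is a quotient of a fixed compact space. There are no stages and no estimates.

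The upper bounds in \cite{HH} use conditions on $\epsilon$-paths of special points. We take a different route, whose ingredients are known. Camerlo, Darji, and Marcone \cite{CDM} showed that arcs and simple closed curves form $\bfPi^0_3$-complete classes in the hyperspace of continua. It is also known that one jump of a presentation of a compact space computes its finite covers; see \cite[Lemma 2.1]{HKS} and the introduction of \cite{HH}. Together these facts give $\bfPi^0_4$. We prove what we need of both, so that nothing is quoted from \cite{CDM} or \cite{HH}. Our only inputs from continuum theory are three textbook facts, listed in Section \ref{sec:continua}.

As in \cite{HH}, the upper bounds are lightface and the reductions are computable. A reader who wants only the boldface statements may read ``closed'' for $\Pi^0_1$, ``$F_\sigma$'' for $\Sigma^0_2$, and ``continuous'' for ``computable''.

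\section{Background}

\subsection{Presentations}

A \textit{presentation} is a metric $d$ on $M = \omega$, coded by giving each distance as a fast Cauchy sequence of rationals. It presents the completion $X = \overline{M}$, and we use the letter $X$ for the presentation as well. The codes form a $\Pi^0_2$ set $\topspace \subseteq 2^\omega$. The elements of $M$ are the \textit{special points}. A \textit{basic ball} is an open ball with a special centre and a rational radius. A metric is \textit{proper} if closed bounded sets are compact.

A complete space is compact exactly when it is totally bounded. So $X$ is compact if and only if for each rational $\epsilon > 0$ there is a finite $F \subseteq M$ with $d(k,F) \leq \epsilon$ for all $k \in M$. This is a $\Pi^0_3$ condition \cite{MN}.

We give $\R^\omega$ the complete metric $\sum_i 2^{-i}\min(1,|x_i-y_i|)$, which induces the product topology. We identify other countable powers of $\R$ with $\R^\omega$ by computable reindexing. From a sequence of distinct points of $\R^\omega$ one can compute a presentation of its closure.

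\subsection{Wadge reductions}

A set $P \subseteq \topspace$ is \textit{$\Gamma$-hard} if every $\Gamma$ subset of $\omega^\omega$ is the preimage of $P$ under a continuous map. It is \textit{$\Gamma$-Wadge-complete} if it also belongs to $\Gamma$. It is \textit{$\Gamma$ within $C$} if it agrees on $C$ with a set in $\Gamma$. For completeness within $C$ we further ask that the reductions take values in $C$.

For $W \subseteq \omega^2$ put $W_n = \{r : (n,r) \in W\}$, and define $U_m \subseteq \omega^2$ from $U \subseteq \omega^3$ in the same way. Every $\Pi^0_2$ condition says that some decidable event occurs infinitely often. Hence the sets
\[ A = \{W \subseteq \omega^2 : \text{some $W_n$ is infinite}\}, \qquad B = \{U \subseteq \omega^3 : U_m \in A \text{ for all $m$}\} \]
are $\bfSigma^0_3$-complete and $\bfPi^0_4$-complete respectively. We also use the $\bfPi^1_1$-completeness of the set of well-founded trees on $\omega$; see \cite{Kechris}.

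\subsection{Continua}\label{sec:continua}

A \textit{continuum} is a nonempty compact connected metric space, and an \textit{arc} is a copy of $[0,1]$. A point $v$ of a continuum $X$ is a \textit{non-cut point} if $X - \{v\}$ is connected. The following are Theorems 8.4, 8.26, and 6.6 together with 6.17, of \cite{Nadler}.
\begin{enumerate}
\item[(C1)] A continuum is locally connected if and only if, for each $\epsilon > 0$, it is a finite union of subcontinua of diameter at most $\epsilon$.
\item[(C2)] In a locally connected continuum, any two distinct points of a connected open set are the endpoints of an arc in that set.
\item[(C3)] A continuum with more than one point has at least two non-cut points. If it has exactly two, then it is an arc.
\end{enumerate}

\section{\texorpdfstring{A $\Pi^0_4$ description of $[0,1]$}{A Pi04 description of [0,1]}}

We first pass from presentations to compact subsets of the Hilbert cube, at the cost of one quantifier. After that, special points play no part in the argument.

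\subsection{The hyperspace}\label{sec:hyper}

Let $H = [0,1]^\omega$, and let $\K$ be the space of nonempty compact subsets of $H$ with the Hausdorff metric $d_H$. Both are computably compact computable metric spaces; see \cite[Section 2.1]{HKS}.

Given a presentation $X$, list the basic balls of radius at most $1$ as $D_0,D_1,\ldots$, where $D_i$ has centre $c_i$ and radius $r_i$. Define
\[ e \colon X \to H, \qquad e(x)_i = \max(0,\, r_i - d(x,c_i)). \]
The $i$th coordinate is positive exactly on $D_i$, so $e$ is injective as well as continuous. Let $K(X) \in \K$ be the closure of $e[M]$. If $X$ is compact, then $K(X) = e[X]$ is homeomorphic to $X$.

\begin{lemma}\label{lem:jump}
If $\mathcal{P} \subseteq \K$ is $\Pi^0_n$, then $\{X \in \topspace : K(X) \in \mathcal{P}\}$ is $\Pi^0_{n+1}$.
\end{lemma}
\begin{proof}
The sets $K_s = \{e(0),\ldots,e(s)\}$ are uniformly computable from $X$, and they converge in $\K$ to the compact set $K(X)$. So for a finite set $F$ of rational points and a rational $r$,
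\[ d_H(K(X),F) < r \iff (\exists \text{ rational } r' < r)(\exists s_0)(\forall s \geq s_0)\ d_H(K_s,F) \leq r'. \]
Thus preimages of $\Sigma^0_1$ sets are uniformly $\Sigma^0_2$. Now take complements and effective unions.
\end{proof}

\subsection{Connectedness and local connectedness}

For $x \in H$ and $C,K,C_i \in \K$, the conditions
\[ x \in C, \qquad C \subseteq K, \qquad C_1 \cup \cdots \cup C_n = K, \qquad \diam C \leq \epsilon \]
are $\Pi^0_1$, since distances, unions, and diameters are computable. Connectedness is $\Pi^0_1$ too: $C$ is disconnected exactly when it is covered by two disjoint finite unions of rational open boxes, each of which meets $C$.

Projecting a $\Pi^0_1$ set along a computably compact factor gives a $\Pi^0_1$ set, uniformly. Therefore
\begin{equation}\label{eq:proj}
\text{$\Sigma^0_2$ conditions are closed under existential quantification over $H$ and $\K$.}
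\end{equation}
In boldface terms, a continuous image of a $\sigma$-compact set is $\sigma$-compact. The next lemma goes back to Kuratowski \cite{Kuratowski}.

\begin{lemma}\label{lem:peano}
The locally connected continua form a $\Pi^0_3$ subset of $\K$.
\end{lemma}
\begin{proof}
By (C1), we need to say that $K$ is connected and that for each rational $\epsilon > 0$ there are $n$ and continua $C_1,\ldots,C_n$ of diameter at most $\epsilon$ with union $K$. For fixed $\epsilon$ this is $\Sigma^0_2$ by \eqref{eq:proj}.
\end{proof}

\subsection{Triangles}

Having no triangle, in the following sense, is our substitute for the betweenness axiom of \cite{HH}.

\begin{definition}
A \textit{triangle} in a space consists of subcontinua $C_1,C_2,C_3$ and points $v_1,v_2,v_3$, called its \textit{vertices}, such that $v_i \in C_j$ if and only if $i \neq j$.
\end{definition}

The vertices are necessarily distinct. There is no triangle in $\R$, because a connected set containing the two outer vertices would contain the middle one. By \eqref{eq:proj}, containing a triangle is a $\Sigma^0_2$ property of $K \in \K$.

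\begin{lemma}\label{lem:arc}
A locally connected continuum $X$ with more than one point is an arc if and only if it contains no triangle.
\end{lemma}
\begin{proof}
An arc embeds in $\R$, so it contains no triangle. If $X$ is not an arc, then by (C3) it has three non-cut points $v_1,v_2,v_3$. By (C2), the connected open set $X - \{v_i\}$ contains an arc $C_i$ joining the other two. This is a triangle.
\end{proof}

\begin{theorem}\label{thm:upper}
$\HCopies([0,1])$ is $\Pi^0_4$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:peano} and \ref{lem:arc}, the arcs form a $\Pi^0_3$ subset of $\K$. A presented space $X$ is an arc if and only if $X$ is compact and $K(X)$ is an arc. The first condition is $\Pi^0_3$, and the second is $\Pi^0_4$ by Lemma \ref{lem:jump}.
\end{proof}

\section{\texorpdfstring{The $\bfPi^0_4$ lower bound for $[0,1]$}{The Pi04 lower bound for [0,1]}}

\subsection{The idea}

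Let $G$ be the topologist's sine curve
\[ G = \{(x,\cos(2\pi/x)) : 0 < x \leq 1\} \cup (\{0\} \times [-1,1]), \]
with the marked points $a = (1,1)$ and $b = (0,-1)$. It is a continuum which is not locally connected. For $n \in \omega$, let
\[ h_n(x) = \max\left(x, \tfrac{1}{n+1}\right), \qquad G_n = \{(h_n(x),y) : (x,y) \in G\}. \]
The set $G_n$ consists of the graph of $\cos(2\pi/x)$ over $[\frac{1}{n+1},1]$ and the segment $\{\frac{1}{n+1}\} \times [-1,1]$, which meet only at the top of the segment. So $G_n$ is an arc, and its endpoints are the images of $a$ and $b$.
\[
\begin{tikzpicture}
\draw plot[domain=1:16,samples=500] ({5/\x},{cos(360*\x)});
\draw[thick] (0,-1) -- (0,1);
\node at (0.17,0) {\tiny$\cdots$};
\fill (5,1) circle (1.5pt) node[right] {$a$};
\fill (0,-1) circle (1.5pt) node[left] {$b$};
\node at (2.5,-1.5) {$G$};
\begin{scope}[xshift=6.5cm]
\draw plot[domain=1:3,samples=150] ({5/\x},{cos(360*\x)});
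\draw ({5/3},1) -- ({5/3},-1);
\fill (5,1) circle (1.5pt);
\fill ({5/3},-1) circle (1.5pt);
\node at (3.3,-1.5) {$G_2$};
\end{scope}
\end{tikzpicture}
\]

Map $G$ into $\R^\omega$ using $y$ and some of the functions $h_n(x)$ as coordinates. If we use all of the $h_n$, the image is a copy of $G$. If we use only $h_0,\ldots,h_N$, it is a copy of the arc $G_N$. So we want a way to delete a coordinate after its values at finitely many special points have been announced.

If those points have distinct heights $y$, then the announced values are also the values of a polynomial in $y$. We use this polynomial as the coordinate instead. A function of $y$ separates no points that $y$ does not already separate, so the effect on the homeomorphism type is the same as deleting the coordinate.

\subsection{\texorpdfstring{The construction for $\bfSigma^0_3$-hardness}{The construction for Sigma03-hardness}}

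Let $z_0 = a$ and $z_1 = b$. Let $z_2,z_3,\ldots$ list, computably and without repetition, the points $(2\pi/q,\cos q)$ for rational $q > 2\pi$. These points are dense in $G$. Write $z_k = (x_k,y_k)$. Since $\pi$ is irrational, the heights $y_0,y_1,y_2,\ldots$ are pairwise distinct. So for all $n$ and $r$, Lagrange interpolation computes a polynomial $P_{n,r}$ with
\[ P_{n,r}(y_k) = h_n(x_k) \qquad \text{for all } k \leq r. \]

Given $W \subseteq \omega^2$, put $V_n = \bigcup_{i<n} W_i$. For $n,s \in \omega$ define a continuous function on $G$ by
\begin{equation}\label{eq:f}
f_{n,s}(x,y) = \begin{cases}
h_n(x) & \text{if $V_n$ has no element $\geq s$,} \\
P_{n,r}(y) & \text{if $r$ is the least element of $V_n$ with $r \geq s$.}
\end{cases}
\end{equation}
Let
\[ F_W(x,y) = \bigl(y, (f_{n,s}(x,y))_{n,s \in \omega}\bigr) \in \R^\omega, \qquad X_W = F_W[G]. \]
The map $F_W$ is continuous because each of its coordinates is. So $X_W$ is compact, and the points $F_W(z_k)$ with $k \geq 2$ are dense in it. The points $F_W(z_k)$ with $k \geq 0$ have pairwise distinct first coordinates.

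\subsection{Verification}

\begin{lemma}\label{lem:compute}
The point $F_W(z_k)$ is computable from $W$ and $k$, uniformly.
\end{lemma}
\begin{proof}
To find $f_{n,s}(z_k)$, check whether $V_n$ has an element $r$ with $s \leq r < k$. If it does, take the least one and output $P_{n,r}(y_k)$. Otherwise output $h_n(x_k)$. This is correct in the first case of \eqref{eq:f}. It is also correct in the second, since then $r \geq k$ and so $P_{n,r}(y_k) = h_n(x_k)$.
\end{proof}

\begin{lemma}\label{lem:type}
If $W \in A$, then $X_W$ is an arc with endpoints $F_W(a)$ and $F_W(b)$. If $W \notin A$, then $X_W$ is homeomorphic to $G$.
\end{lemma}
\begin{proof}
For a given $n$, the first case of \eqref{eq:f} holds for some $s$ exactly when $V_n$ is finite. In the second case $f_{n,s}$ depends only on $y$. Hence, for points of $G$,
\[ F_W(x,y) = F_W(x',y') \iff y = y' \text{ and } h_n(x) = h_n(x') \text{ whenever $V_n$ is finite.} \]

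If $W \notin A$, then every $V_n$ is finite. Since $h_n(x) \to x$, the map $F_W$ is injective, and so is a homeomorphism of $G$ onto $X_W$.

If $W \in A$, let $N$ be least with $W_N$ infinite. Then $V_n$ is finite exactly for $n \leq N$, and for such $n$ we have $h_n = h_n \circ h_N$. So $F_W$ has the same fibres as the map $(x,y) \mapsto (h_N(x),y)$ from $G$ onto $G_N$. Both maps are quotient maps onto their images, as $G$ is compact. Thus $X_W$ is homeomorphic to the arc $G_N$, by a homeomorphism which matches up the images of $a$ and of $b$.
\end{proof}

\subsection{\texorpdfstring{The construction for $\bfPi^0_4$-hardness}{The construction for Pi04-hardness}}

Given $U \subseteq \omega^3$, we join the spaces $X_{U_m}$ end to end. Put $a_m = F_{U_m}(a)$ and $b_m = F_{U_m}(b)$, and note that $a_m \neq b_m$. In $(\R^\omega)^\omega$, let
\[ \alpha = (a_0,a_1,\ldots), \qquad \beta = (b_0,b_1,\ldots), \]
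\[ Y^m = \{b_0\} \times \cdots \times \{b_{m-1}\} \times X_{U_m} \times \{a_{m+1}\} \times \{a_{m+2}\} \times \cdots, \]
and $Y_U = \{\beta\} \cup \bigcup_m Y^m$.

\begin{proposition}\label{prop:chain}
The set $Y_U$ is compact. From $U$ one can compute $\alpha$, $\beta$, and a dense sequence of distinct points of $Y_U$. If $U \in B$, then $Y_U$ is an arc with endpoints $\alpha$ and $\beta$. If $U \notin B$, then $Y_U$ contains a copy of $G$.
\end{proposition}
\begin{proof}
Each $Y^m$ is a copy of $X_{U_m}$. Its points agree with $\beta$ in the first $m$ factors, so the sets $Y^m$ converge to $\beta$, and $Y_U$ is compact. For the dense sequence take, for all $m$ and all $k \geq 2$, the point of $Y^m$ corresponding to $F_{U_m}(z_k)$. These points are distinct because the $y_k$ are. They, $\alpha$, and $\beta$ are computable from $U$ by Lemma \ref{lem:compute}.

Since $a_j \neq b_j$ for all $j$, no $Y^m$ contains $\beta$, and $Y^m \cap Y^{m'} = \varnothing$ when $m' > m+1$. The only point of $Y^m \cap Y^{m+1}$ is $(b_0,\ldots,b_m,a_{m+1},a_{m+2},\ldots)$.

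Suppose $U \in B$. By Lemma \ref{lem:type} we can map $[1-2^{-m},1-2^{-m-1}]$ homeomorphically onto $Y^m$, going from the point corresponding to $a_m$ to the point corresponding to $b_m$. Together with $1 \mapsto \beta$, these maps give a continuous bijection $[0,1] \to Y_U$ with $0 \mapsto \alpha$. If $U \notin B$, then by the same lemma some $Y^m$ is a copy of $G$.
\end{proof}

Every subcontinuum of $[0,1]$, $S^1$, or $\R$ is locally connected, so $G$ embeds in none of these spaces. Hence $U \mapsto Y_U$ is a computable reduction of $B$ to $\HCopies([0,1])$. With Theorem \ref{thm:upper}, this proves Theorem \ref{thm:arc}.

\section{\texorpdfstring{The circle $S^1$}{The circle}}

Triangles also detect the circle. A \textit{simple triod} is a union of three arcs, its \textit{legs}, which share one endpoint and are otherwise disjoint. The next lemma is a variant of the classical description of the locally connected continua containing no simple triod; see \cite[8.40]{Nadler}.

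\begin{lemma}\label{lem:circle}
A locally connected continuum $X$ is homeomorphic to $S^1$ if and only if it contains a triangle, and $C_1 \cup C_2 \cup C_3 = X$ for every triangle in $X$.
\end{lemma}
\begin{proof}
Three points cut $S^1$ into the three sides of a triangle. A triangle missing a point of $S^1$ would lie in a copy of $\R$, which is impossible.

Conversely, suppose $X$ satisfies the condition. Then $X$ contains no simple triod. Indeed, after shortening the three legs, the unions of pairs of legs would form a triangle missing the original tips.

Take a triangle with vertices $v_1,v_2,v_3$. For each $i$, the other two vertices lie in one component of $X - \{v_i\}$, and this component is open. So by (C2) we may assume that $C_i$ is an arc with those two vertices as endpoints. Let $\{i,j,k\} = \{1,2,3\}$. Follow $C_i$ from $v_j \notin C_j$ until it first meets $C_j$. As there is no simple triod, this happens at an endpoint of $C_j$. That endpoint must be $v_k$, because $v_i \notin C_i$. But $v_k$ is the last point of $C_i$, so $C_i \cap C_j = \{v_k\}$. Thus $C_1 \cup C_2 \cup C_3$ is a simple closed curve, and by assumption it is all of $X$.
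\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
By \eqref{eq:proj}, it is $\Sigma^0_2$ to say that $K \in \K$ contains a triangle and a point lying in none of $C_1,C_2,C_3$. So by Lemmas \ref{lem:peano} and \ref{lem:circle}, the copies of $S^1$ form a $\Pi^0_3$ subset of $\K$. As in Theorem \ref{thm:upper}, it follows that $\HCopies(S^1)$ is $\Pi^0_4$.

For hardness, close up $Y_U$ with an arc, as in \cite{HH}. Let
\[ Z_U = (Y_U \times \{0\}) \cup \bigl\{\bigl((1-t)\alpha + t\beta,\; t(1-t)\bigr) : 0 \leq t \leq 1\bigr\}, \]
with new special points given by the rational $t \in (0,1)$. By Proposition \ref{prop:chain}, $Z_U$ is a circle if $U \in B$, and contains a copy of $G$ otherwise.
\end{proof}

\section{\texorpdfstring{The real line $\R$}{The real line}}

The three propositions of this section together prove Theorem \ref{thm:line}.

\subsection{The upper bounds}

We follow \cite{HH} in using the one-point compactification $X^+ = X \cup \{\infty\}$, with $\infty$ isolated when $X$ is compact. A locally compact $X$ is homeomorphic to $\R$ if and only if $X^+$ is homeomorphic to $S^1$. The map $e$ of Section \ref{sec:hyper} gives us $X^+$ with no need to construct a new metric.

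\begin{proposition}
$\HCopies(\R)$ is $\Pi^0_4$ within the proper metric spaces and arithmetical within the locally compact spaces. It is $\Pi^1_1$ outright.
\end{proposition}
\begin{proof}
Call a basic ball \textit{small} if its closure is compact. This holds exactly when its special points form a totally bounded set, which is an arithmetical condition. Obtain $e'$ from $e$ by replacing the $i$th coordinate with $0$ whenever $D_i$ is not small. Let $K'(X)$ be the closure of $e'[M]$.

Suppose $X$ is locally compact. The small $D_i$ form a base, so $e'$ is injective and omits the point $\mathbf{0} \in H$. Each coordinate of $e'$ has compact support. Hence setting $e'(\infty) = \mathbf{0}$ gives a continuous injection $X^+ \to H$, with image $K'(X) \cup \{\mathbf{0}\}$. So $X$ is homeomorphic to $\R$ if and only if $K'(X)$ belongs to the $\Pi^0_3$ set
\[ \{K \in \K : K \cup \{\mathbf{0}\} \text{ is homeomorphic to } S^1\}. \]
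If $X$ is proper, then every ball is small, so $K'(X) = K(X)$ and Lemma \ref{lem:jump} gives the bound $\Pi^0_4$. In general, a fixed finite number of jumps of $X$ decides smallness, and the proof of Lemma \ref{lem:jump} relative to that oracle gives an arithmetical bound.

Finally, $X$ is locally compact if and only if the limit of every fast Cauchy sequence of special points lies in a small ball. This is $\Pi^1_1$ (compare \cite{NS}), and so $\HCopies(\R)$ is $\Pi^1_1$.
\end{proof}

\subsection{The lower bounds}

\begin{proposition}
$\HCopies(\R)$ is $\bfPi^0_4$-hard within the proper metric spaces.
\end{proposition}
\begin{proof}
Give $Y_U \times \R$ the sum of the metric of $Y_U$ and the usual metric. This is proper, since $Y_U$ is compact. So is its closed subspace
\[ (Y_U \times \{0\}) \cup (\{\alpha,\beta\} \times [0,\infty)), \]
which we present by adding the points at positive rational height on the two rays. By Proposition \ref{prop:chain}, this subspace is a line if $U \in B$, and contains a copy of $G$ otherwise.
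\end{proof}

For $\bfPi^1_1$-hardness, \cite{HH} runs a curve in the Banach space $c_0$ through points indexed by $\omega^{<\omega}$, so that paths through a tree produce extra limit points. We use the same idea, but write down the metric on $\R$ directly.

\begin{proposition}
$\HCopies(\R)$ is $\bfPi^1_1$-hard.
\end{proposition}
\begin{proof}
Fix a computable bijection $n \mapsto \sigma_n$ from $\Z$ to $\omega^{<\omega}$, and let $T \subseteq \omega^{<\omega}$ be a tree. For $m \neq n$ put $\rho(m,n) = 2^{-\ell}$, where $\ell$ is the number of common initial segments of $\sigma_m$ and $\sigma_n$ which lie in $T$. Put $\rho(n,n) = 0$. Then $\rho$ is an ultrametric on $\Z$ with $\rho(m,n) \leq |m-n|$. It is discrete, since $\rho(m,n) \geq 2^{-|\sigma_n|-1}$ for $m \neq n$.

The initial segments of a path through $T$ give a $\rho$-Cauchy sequence of distinct integers. Conversely, the strings along such a sequence eventually extend a common node of $T$ of each length, and these nodes form a path. So $\rho$ is complete if and only if $T$ is well-founded.

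Now use $\rho$ to add shortcuts to the line:
\[ d(s,t) = \min\Bigl( |s-t|,\ \inf_{m,n \in \Z} \bigl(|s-m| + \rho(m,n) + |n-t|\bigr) \Bigr). \]
Because $\rho(m,n) \leq |m-n|$, two successive shortcuts can be merged into one at no extra cost. So $d$ satisfies the triangle inequality. For the same reason, $d$ agrees with $\rho$ on $\Z$. We also have
\begin{equation}\label{eq:local}
\min(|s-t|,\, c(s)) \leq d(s,t) \leq |s-t|,
\end{equation}
where $c(s) = \dist(s,\Z)$ is the usual distance to $\Z$ for $s \notin \Z$, and $c(n) = 2^{-|\sigma_n|-1}$ for $n \in \Z$. Thus $d$ is a metric inducing the usual topology on $\R$. Only those $m,n$ with $|s-m|,|n-t| \leq |s-t|$ affect $d(s,t)$, so $(\mathbb{Q},d)$ is a presentation computable from $T$. It presents the completion $X_T$ of $(\R,d)$.

Suppose $T$ is well-founded, and let $(t_i)$ be $d$-Cauchy. After passing to a subsequence, $\dist(t_i,\Z)$ is either bounded away from $0$ or tends to $0$. In the first case $(t_i)$ is Cauchy in the usual metric by \eqref{eq:local}, and so converges. In the second case the nearest integers form a $\rho$-Cauchy sequence. This sequence converges, and hence so does $(t_i)$. Therefore $X_T = (\R,d)$ is homeomorphic to $\R$.

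Suppose $T$ is ill-founded. Then the closed subset $\Z$ of $(\R,d)$ is incomplete, so $(\R,d)$ is a connected dense proper subset of $X_T$. The real line has no such subset, so $X_T$ is not homeomorphic to $\R$.
\end{proof}

\end{document}
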